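\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\FF{{\cal F}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pf}{\noindent{\bf Proof:}\enspace}
\newcommand{\done}{$\blacksquare$\medskip}

\begin{document}

\title{Root Numbers of Hyperelliptic Jacobians with Rational $2$-Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we order the odd degree hyperelliptic curves of genus $g$ over
$\Q$ by height, and consider those whose Jacobians have rational $2$-torsion of
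a given rank $k \geq 1$. Our main result is that half of these Jacobians have
root number $+1$ and half have root number $-1$, for every $g$ and every $k$.
The result is unconditional; in particular, it does not assume Chowla's
conjecture for the discriminant.
\end{abstract}

\section{Introduction}
\label{section:intro}

We begin by fixing notation and describing the problem and our answer to it.
Let $f = x^n + e_1x^{n-1} + \cdots + e_n \in \Z[x]$ have degree $n \geq 3$ and
nonzero discriminant, and define its height to be $\hgt(f) = \max |e_i|^{1/i}$.
The equation $y^2 = f(x)$ defines a curve of genus $g = \lfloor (n-1)/2
\rfloor$, whose Jacobian we denote by $J_f$. The completed $L$-function of
$J_f$ is expected to satisfy
$$\Lambda(J_f,s) = W(f)\,\Lambda(J_f,2-s).$$
The root number $W(f) = \pm 1$ is defined independently of this conjecture, as
a product $\prod_v W_v(f)$ of local signs over the places of $\Q$. According to
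the conjecture of Birch and Swinnerton-Dyer, it gives the parity of the rank of
$J_f(\Q)$.

A standard conjecture is that the two signs occur equally often in any
sufficiently general family. In families of fixed genus the difficulty is that
$W(f)$ involves the parity of the number of primes dividing the discriminant.
One is therefore led to Chowla's conjecture for a polynomial whose degree grows
with $g$.

This paper treats the families cut out by rational $2$-torsion, in the ordering
of Bhargava and Gross \cite{BG}. Take $n = 2g+1$, and call $f$ minimal if
$e_1 = 0$ and there is no prime $p$ with $p^{2i} \mid e_i$ for all $i$. Every
hyperelliptic curve of genus $g$ over $\Q$ with a marked rational Weierstrass
point has a unique minimal equation. For $0 \leq k \leq 2g$, let $\FF_{g,k}$ be
the set of minimal $f$ with $J_f(\Q)[2] \cong (\Z/2\Z)^k$. The simplest form of
our result is the following.

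\begin{theorem}
\label{thm:main}
Let $g \geq 1$ and $1 \leq k \leq 2g$. When $\FF_{g,k}$ is ordered by height,
each of the root numbers $+1$ and $-1$ occurs with density $1/2$.
\end{theorem}

In particular, root numbers are equidistributed among all odd degree
hyperelliptic Jacobians of dimension $g$ which have a rational point of order
two. We know of no earlier proof of any case with $g \geq 2$. The case $k=0$,
which contains almost all minimal $f$, is not covered by our method.

The idea is to move one or two rational roots of $f$ while holding the others
fixed. Hilbert reciprocity separates $W(f)$ into factors which we do not
understand, but which are independent of one of the moving roots, and an
explicit factor. The former are removed by the Cauchy--Schwarz inequality. With
one moving root the explicit factor is a value of the Liouville function. With
two it is a Jacobi symbol, which records whether the nodes formed when the two
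roots collide are split.

Section \ref{section:bkgrnd} discusses earlier work and states the results that
we quote. In Section \ref{section:main} we prove a more precise theorem, which
allows even degree and local conditions, and deduce Theorem \ref{thm:main}.
Section \ref{section:examples} gives examples, including two-parameter families
in every genus.

\section{Background}
\label{section:bkgrnd}

Most of what is known about averages of root numbers concerns elliptic curves.
Rohrlich \cite{R} studied their variation in one-parameter families. Helfgott
\cite{H} showed that the average is zero when the family has a place of
multiplicative reduction, provided that Chowla's conjecture and the squarefree
sieve conjecture hold for certain polynomials. His results are unconditional
when those polynomials have small degree, and he also discusses two-parameter
families; see further Desjardins \cite{De}. Our use of reciprocity to collect
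the local signs at large primes follows the pattern of \cite{H}.

By a different method, Bhargava and Shankar \cite{BS} found a family of
elliptic curves of density more than $55\%$ on which twisting by $-1$ reverses
the root number. This gives no information on the curves for which the twist
preserves it. For hyperelliptic Jacobians, equidistribution of parity is part
of the heuristics of Poonen and Rains \cite{PR}.

We will use the following local facts.

\begin{theorem}
\label{thm:local}
Let $f \in \Z_p[x]$ be monic of degree $n \geq 3$ with $\disc f \neq 0$.
\begin{enumerate}
\item[a.] If $p$ is odd and $p \nmid \disc f$, then $W_p(f) = 1$.
\item[b.] Suppose that $p$ is odd and $f \equiv (x-r)^2f_1(x) \pmod p$, where
$f_1 \in \F_p[x]$ is squarefree and $f_1(r) \neq 0$. Then
$W_p(f) = -\leg{f_1(r)}{p}$.
\item[c.] For every $p$, the function $f \mapsto W_p(f)$ is locally constant in
the $p$-adic topology.
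\end{enumerate}
At the real place, $W_\infty(f) = (-1)^g$.
\end{theorem}

Parts a and b are cases of the formula for semistable root numbers
\cite[Proposition 3.23]{DD}. In part b the reduction is geometrically
irreducible with one node, and the tangents at the node are rational exactly
when $f_1(r)$ is a square. Part c follows from Kisin's theorem \cite[Theorem
5.1]{K} that the $\ell$-adic Galois representation, $\ell \neq p$, is locally
constant in a $p$-adic family of abelian varieties; see also \cite[\S 7]{S}.

Next we need two sieve estimates. The first is Poonen's version \cite[Lemma
5.1]{P} of a theorem of Ekedahl. The second is due to Bhargava, Shankar and
Wang \cite[Theorem 1.5]{BSW}; the local densities are recalled in the
introduction to that paper.

\begin{theorem}
\label{thm:sieve}
\begin{enumerate}
\item[a.] Let $F,G \in \Z[x_1,\ldots,x_n]$ be coprime over $\Q$. In boxes
$|x_i| \leq B_i$ with all $B_i \to \infty$, the upper density of the integer
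points at which $F$ and $G$ have a common prime factor $p > M$ tends to zero as
$M \to \infty$.
\item[b.] Let $m \geq 2$. The number of monic $h \in \Z[x]$ of degree $m$ and
height at most $X$ such that $p^2 \mid \disc h$ for some prime $p > X^{1/2}$ is
$o(X^{m(m+1)/2})$. The proportion of monic $h$ of degree $m$ modulo $p^2$ with
$p^2 \mid \disc h$ is $O(p^{-2})$.
\end{enumerate}
\end{theorem}

Finally, let $\lambda$ be the Liouville function, extended to $\Z$ by
$\lambda(-N) = \lambda(N)$ and $\lambda(0)=0$. Matom\"aki, Radziwi{\l}{\l} and
Tao prove the following \cite[Theorem 1.3]{MRT}.

\begin{theorem}
\label{thm:mrt}
For $10 \leq Y \leq T$ and $\alpha \in \R$,
$$\int_0^T \Big| \sum_{x \leq N \leq x+Y} \lambda(N)e^{2\pi i \alpha N} \Big|\,dx
\ll \left( \frac{\log\log Y}{\log Y} + \frac{1}{(\log T)^{1/700}} \right) YT.$$
\end{theorem}

\section{Main Results}
\label{section:main}

\subsection{Reduction To The Large Primes}

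Fix $n \geq 3$ and $1 \leq k \leq n-1$, and put $m = n-k$. To a point
$t = (a_1,\ldots,a_k,c_1,\ldots,c_m)$ we attach the polynomials
$$h(x) = x^m + c_1x^{m-1} + \cdots + c_m, \qquad
f_t(x) = h(x)\prod_{i=1}^k (x-a_i).$$
The discriminant of $f_t$ has the same prime factors as
\begin{equation}
\label{eq:D}
D(t) = \disc(h) \prod_i h(a_i) \prod_{i<j}(a_i-a_j),
\end{equation}
where a linear polynomial has discriminant $1$. We set $W(f_t) = 0$ when
$D(t)=0$. Multiplying all of the roots of $f_t$ by $X>0$ replaces $t$ by
$$X * t = (Xa_1,\ldots,Xa_k,Xc_1,X^2c_2,\ldots,X^mc_m).$$
This multiplies volumes by $X^\nu$, where $\nu = k + m(m+1)/2$.

\begin{theorem}
\label{thm:precise}
Let $\Omega \subset \R^n$ be bounded and Jordan measurable, and let $\Sigma
\subseteq \Z^n$ be a residue class to any modulus. Then as $X \to \infty$,
$$\sum_{t \in \Sigma \cap (X*\Omega)} W(f_t) = o(X^\nu).$$
\end{theorem}

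Throughout, $n$, $k$, $\Omega$ and $\Sigma$ are fixed, and $M \geq n$ is an
auxiliary constant. We first show that the primes up to $M$, and the repeated
prime factors of $D(t)$, can be ignored.

\begin{definition}
\begin{enumerate}
\item[a.] A point $t \in \Z^n$ is $M$-good if $D(t) \neq 0$ and $p^2 \nmid
D(t)$ for all primes $p > M$.
\item[b.] An $M$-local sign is a product $L = L_\infty \prod_{p \leq M} L_p$,
where $L_p$ and $L_\infty$ are locally constant functions with values $\pm 1$
on the sets $D \neq 0$ in $\Z_p^n$ and $\R^n$ respectively, and
$L_\infty(X*t) = L_\infty(t)$ for all $X>0$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:node}
If $t$ is $M$-good and $p > M$ divides $D(t)$, then $f_t$ has the form in
Theorem \ref{thm:local}b.
\end{lemma}

\pf The prime $p$ divides exactly one of the factors in (\ref{eq:D}), and does
so once. The claim is clear unless this factor is $\disc h$. The ring
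$\Z[x]/(h,h')$ has order $|\disc h|$, so in that case the greatest common
divisor of $h$ and $h'$ modulo $p$ is linear. Thus $h$ has one double root
modulo $p$, which lies in $\F_p$, and all other roots of $f_t$ are simple.
\done

\begin{lemma}
\label{lemma:good}
For every $\epsilon > 0$, if $M$ is large enough then the number of integer
points of $X*\Omega$ which are not $M$-good is at most $(\epsilon+o(1))X^\nu$.
\end{lemma}

\pf We may take $\Omega$ to be a box centered at the origin. There are
$O(X^{\nu-1})$ points with $D(t)=0$. The factors in (\ref{eq:D}) are pairwise
coprime polynomials, so Theorem \ref{thm:sieve}a accounts for the points at
which a prime $p > M$ divides two of them.

It remains to consider square divisors of a single nonzero factor. If $p^2 \mid
a_i-a_j$ then $p \ll X^{1/2}$, and varying $a_i$ shows that this happens for a
proportion $O(p^{-2})$ of the points. If $p^2 \mid h(a_i)$ then $p \ll
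X^{m/2}$, and varying $c_m$ gives the same bound. Summing over $p>M$ gives
$O(1/M)$. By Theorem \ref{thm:sieve}b, the factor $\disc h$ contributes a
proportion $O(1/M)$ from the primes $M < p \ll X^{1/2}$, and $o(1)$ from the
larger primes. \done

\begin{lemma}
\label{lemma:reduce}
Suppose that for every $M \geq n$ there are an $M$-local sign $L$ and a
function $G : \Z^n \to [-1,1]$ such that
\begin{enumerate}
\item[(1)] $W(f_t) = L(t)G(t)$ whenever $t$ is $M$-good, and
\item[(2)] $\sum_{t \in \Sigma' \cap (X*B)} G(t) = o(X^\nu)$ for every product
$B$ of bounded intervals and every residue class $\Sigma'$.
\end{enumerate}
Then Theorem \ref{thm:precise} holds.
\end{lemma}

\pf Given $\epsilon$, choose $M$ as in Lemma \ref{lemma:good}. The zero set of
$D$ is closed and has measure zero in $\R^n$ and in each $\Z_p^n$. We can
therefore choose finitely many disjoint boxes $B \subseteq \Omega$ on which
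$L_\infty$ is defined and constant, and finitely many disjoint residue classes
$\Sigma' \subseteq \Sigma$ on which every $L_p$ is defined and constant, so
that the sets $\Sigma' \cap (X*B)$ contain all but $(\epsilon+o(1))X^\nu$
points of $\Sigma \cap (X*\Omega)$. The sign $L$ is constant on each of these
sets, so the sum of $LG$ over them is $o(X^\nu)$ by (2). By (1), the sum in
Theorem \ref{thm:precise} is then at most $(3\epsilon+o(1))X^\nu$ in absolute
value. \done

\subsection{The One-Root Case}

In this subsection $k=1$. We write $a = a_1$, so that $f_t = (x-a)h(x)$ and
$m \geq 2$.

\begin{proposition}
\label{prop:one}
There are an $M$-local sign $L$ and a function $U(h)$ with values in
$\{0,\pm1\}$, independent of $a$, such that for all $M$-good $t$,
$$W(f_t) = L(t)\,U(h)\,\lambda(h(a)).$$
\end{proposition}

\pf Let $\theta$ be the class of $x$ in the \'etale algebra $\Q_v[x]/(h)$. When
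$D(t) \neq 0$ both $\theta-a$ and $h'(\theta)$ are invertible. We define
$$\beta_v(t) = \prod_w (\theta-a,\,h'(\theta))_w,$$
the product of the quadratic Hilbert symbols in the field factors $w$ of this
algebra. A small change in $t$ does not change the isomorphism class of the
algebra, and moves $\theta$ only slightly inside it. Hence $\beta_v$ is locally
constant. Also $\beta_\infty(X*t) = \beta_\infty(t)$. For $t \in \Z^n$, Hilbert
reciprocity in the factors of $\Q[x]/(h)$ gives $\prod_v \beta_v(t) = 1$, and
so
\begin{equation}
\label{eq:recip}
W(f_t) = \prod_v W_v(f_t)\beta_v(t).
\end{equation}
By Theorem \ref{thm:local}, the terms with $v = \infty$ or $v \leq M$ form an
$M$-local sign.

Now let $t$ be $M$-good and $p > M$. The elements $\theta-a$ and $h'(\theta)$
are integral, with norms $\pm h(a)$ and $\pm \disc h$. If $p \nmid D(t)$ then
both are units above $p$, and $W_p = \beta_p = 1$.

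If $p \mid h(a)$, then $\theta-a$ is a uniformizer at one place of residue
degree one above $p$ and is a unit at the others, while $h'(\theta)$ is a unit
at all of them. The double root of $f_t$ is $a$. Thus
$$\beta_p = \leg{h'(a)}{p}, \qquad W_p = -\leg{h'(a)}{p}, \qquad
W_p\beta_p = -1.$$

If $p \mid \disc h$, write $h \equiv (x-r_p)^2h_p(x) \pmod p$. The roles of the
two elements are now reversed, and $\theta \equiv r_p$ at the place where
$h'(\theta)$ is a uniformizer. Thus
$$\beta_p = \leg{r_p-a}{p}, \qquad W_p = -\leg{(r_p-a)h_p(r_p)}{p}, \qquad
W_p\beta_p = -\leg{h_p(r_p)}{p}.$$

The last expression does not involve $a$. Let $U(h)$ be its product over the
primes $p > M$ dividing $\disc h$, and put $U(h) = 0$ if $p^2 \mid \disc h$ for
some $p>M$. The primes $p > M$ dividing $h(a)$ contribute $\lambda(h(a))$ times
the $M$-local sign $\prod_{p \leq M} (-1)^{{\rm ord}_p h(a)}$. \done

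We know nothing about the average of $U(h)$. The next lemma lets us do without
it.

\begin{lemma}
\label{lemma:corr}
Fix $C \geq 1$ and an integer $\delta \geq 1$. Uniformly for integers
$|a| \leq CX$,
$$\sum_{|c_i| \leq CX^i} \lambda(h(a))\,\lambda(h(a+\delta)) = o(X^{\nu-1}).$$
\end{lemma}

\pf Put $Y = \lfloor X^{1/2} \rfloor$. For $1 \leq j \leq Y$, replacing $h$ by
$h + j(x-a)$ leaves $h(a)$ unchanged and adds $j\delta$ to $h(a+\delta)$. It
changes $c_{m-1}$ by $j$ and $c_m$ by $-ja$. Since $m \geq 2$, this alters the
range of summation by a proportion $O(X^{-1/2})$. Averaging over $j$, we find
that the sum is at most
$$\frac{1}{Y} \sum_{|c_i| \leq CX^i} \Big| \sum_{j=1}^Y
\lambda(h(a+\delta)+j\delta) \Big| + o(X^{\nu-1})$$
in absolute value. When $c_1,\ldots,c_{m-1}$ are fixed, $h(a+\delta)$ takes
distinct values of size $O(X^m)$. It therefore suffices to show that
$$\sum_{|N| \ll X^m} \Big| \sum_{j=1}^Y \lambda(N+j\delta) \Big| = o(YX^m).$$
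The terms with $|N| \leq \delta(Y+1)$ are negligible, and by symmetry we may
take $N > 0$. Detecting the congruence modulo $\delta$ with additive characters
reduces the claim to Theorem \ref{thm:mrt}, with intervals of length $\delta Y$
and $\alpha \in \delta^{-1}\Z$. \done

We can now prove Theorem \ref{thm:precise} for $k=1$. We must check condition
(2) of Lemma \ref{lemma:reduce} for $G(t) = U(h)\lambda(h(a))$. In that sum the
ranges of $a$ and $h$ are independent, and $a$ runs through $O(X)$ consecutive
terms of a fixed arithmetic progression. Choose $C$ so that $|a| \leq CX$ and
$|c_i| \leq CX^i$ throughout. Fix $K$, and cut the range of $a$ into blocks $A$
of $K$ consecutive terms, with fewer than $K$ terms left over. By the
Cauchy--Schwarz inequality and Lemma \ref{lemma:corr}, the square of the
contribution of a block is
$$\ll X^{\nu-1} \sum_{a,a' \in A} \ \sum_{|c_i| \leq CX^i}
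\lambda(h(a))\lambda(h(a')) \ll (K+o(1))X^{2\nu-2}.$$
The implied constants do not depend on $K$, and the bound is uniform in $A$.
The whole sum is thus $\ll (K^{-1/2}+o(1))X^\nu$. As $K$ was arbitrary, it is
$o(X^\nu)$. \done

\subsection{Jacobi Symbols and Differencing}

In this subsection we prove the character sum estimate which is needed when two
roots move. Fix $C \geq 1$ and $M \geq n$. Let $H \in \Z[x]$ be monic of degree
$n-2$, with $0 < |\disc H| \leq X^C$. For an integer $d \neq 0$ define
$$\psi_d(x) = \prod_{p \mid d,\ p > M} \leg{H(x)}{p},$$
and put $\psi_0 = 0$. All estimates are uniform in $H$.

\begin{proposition}
\label{prop:tri}
Uniformly for functions $\phi_1,\phi_2,\phi_3 : \Z \to [-1,1]$,
$$\sum_{|a|,|b| \leq CX} \phi_1(a)\phi_2(b)\phi_3(a-b)\,\psi_{a-b}(a) = o(X^2).$$
\end{proposition}

Removing the $\phi_i$ will leave a character sum of length about $X$ to a
modulus of size about $X^4$. This modulus almost always splits into factors
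somewhat smaller than $X$, so we can use the $q$-analogue of van der Corput's
method, due to Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}. For
$F : \Z \to [-1,1]$, write
$$\Delta_jF(x) = F(x)F(x+j), \qquad
\|F\| = \frac{1}{X}\sup_I \Big| \sum_{x \in I} F(x) \Big|,$$
where $I$ runs over the intervals containing at most $3CX$ integers.

\begin{lemma}
\label{lemma:vdc}
Let $E,F : \Z \to [-1,1]$, and suppose that $E$ has period $P$. For every
integer $K \geq 2$,
$$\|EF\|^2 \ll \max_{0<|l|<K} \|\Delta_{lP}F\| + \frac{1}{K} +
\left(\frac{KP}{X}\right)^2.$$
\end{lemma}

\pf Shifting the interval by multiples of $P$ gives
$$\sum_{x \in I} E(x)F(x) = \frac{1}{K}\sum_{x \in I} E(x) \sum_{l=1}^K F(x+lP)
+ O(KP).$$
By the Cauchy--Schwarz inequality, the square of the main term is
$$\ll \frac{X}{K^2} \sum_{l,l'=1}^K \ \sum_{x \in I} F(x+lP)F(x+l'P).$$
The inner sum is $O(X)$ if $l = l'$, and is at most $X\|\Delta_{(l'-l)P}F\|$
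otherwise. \done

\begin{lemma}
\label{lemma:weil}
Let $q > n$ be a prime not dividing $\disc H$, and put $\chi(x) =
\leg{H(x)}{q}$. If none of $j_1,\ldots,j_r$ is divisible by $q$, then
$$\|\Delta_{j_1} \cdots \Delta_{j_r}\chi\| \ll_r q^{-1/2} + q/X.$$
\end{lemma}

\pf The function in question is the Legendre symbol of
$$\widetilde{H}(x) = \prod_{S \subseteq \{1,\ldots,r\}}
H\Big(x + \sum_{i \in S} j_i\Big).$$
Let $\rho : \overline{\F}_q \to \F_2$ be the indicator function of the roots of
$H$, all of which are simple, and let $T_j$ denote translation by $j$. Modulo
$2$, the order of vanishing of $\widetilde{H}$ is the function
$(1+T_{j_1})\cdots(1+T_{j_r})\rho$.

Restrict to a coset of $\F_q$ which contains a root of $H$. The function $\rho$
is not constant there, because $q > \deg H$. For $q \nmid j$, the operator
$1+T_j$ takes nonconstant functions on the coset to nonconstant functions.
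Indeed, the values of $(1+T_j)\sigma$ sum to zero and $q$ is odd. So if this
function is constant then it is zero, and $\sigma$ is constant.

It follows that $\widetilde{H}$ has a root of odd multiplicity modulo $q$. By
Weil's bound \cite[Theorem 11.23]{IK}, the sum of its Legendre symbol over a
full period is $O_r(q^{1/2})$. An interval $I$ consists of $O(X/q)$ full
periods and fewer than $q$ further terms. \done

\noindent{\bf Proof of Proposition \ref{prop:tri}:}\enspace Call the sum $S$,
and put $\Gamma(a,b) = \phi_3(a-b)\psi_{a-b}(a)$. Two applications of the
Cauchy--Schwarz inequality give
$$S^4 \ll X^4 \sum_{a,a',b,b'} \Gamma(a,b)\Gamma(a,b')\Gamma(a',b)\Gamma(a',b'),$$
with all four variables in $[-CX,CX]$. Substitute $a = x$, $a' = x+z$, $b =
x-d_1$, $b' = x-d_2$, and put $d_3 = d_1+z$ and $d_4 = d_2+z$. For a fixed
triple $(z,d_1,d_2)$, the factors $\phi_3$ are constant and $x$ runs over an
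interval. Hence
\begin{equation}
\label{eq:box}
S^4 \ll X^5 \sum_{|z|,|d_1|,|d_2| \leq 2CX} \|F_{z,d_1,d_2}\|,
\end{equation}
where $F_{z,d_1,d_2}(x) =
\psi_{d_1}(x)\psi_{d_2}(x)\psi_{d_3}(x+z)\psi_{d_4}(x+z)$.

Put $Z = (\log X)^2$, and take $X$ so large that $Z > M$. Call a triple regular
if each $d_i$ is nonzero and has a prime factor $q_i \in [Z,X^{1/2}]$, and if
no prime in this interval divides both $d_1$ and $d_2d_3d_4\disc H$.

All but $o(X^3)$ triples are regular. There are $O(X^2)$ triples with some $d_i
= 0$. By the upper bound sieve \cite[Chapter 6]{IK}, there are $O(X^3\log
Z/\log X)$ for which some $d_i$ has no prime factor in the interval. A prime
$q$ in the interval divides $d_1$ and another $d_i$ for $O(X^3/q^2)$ triples,
and these bounds sum to $O(X^3/Z)$. Lastly, $\disc H$ has $O(\log X)$ prime
factors, and each of those in the interval divides $d_1$ for $O(X^3/Z)$
triples.

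For a regular triple, split each $\psi_{d_i}$ into its factor at $q_i$ and the
product of its other factors. This gives
$$F_{z,d_1,d_2} = \chi E_1 \cdots E_7, \qquad \chi(x) = \leg{H(x)}{q_1},$$
where $E_i$ has a period $P_i \ll X/Z$ which is not divisible by $q_1$.

We claim that, for $0 \leq s \leq 7$, uniformly
$$\big\| (\Delta_{j_1}\cdots\Delta_{j_{7-s}}\chi)\,E'_1 \cdots E'_s \big\| =
o(1)$$
whenever the $j_i$ are prime to $q_1$ and each $E'_i : \Z \to [-1,1]$ has
period $P_i$. For $s=0$ this is Lemma \ref{lemma:weil}. To pass from $s-1$ to
$s$, apply Lemma \ref{lemma:vdc} with $E = E'_s$ and $K = \lfloor \log X
\rfloor$. Then $KP_s/X \ll 1/\log X$. The new shift $lP_s$ is prime to $q_1$
because $K < q_1$, and differencing preserves the periods of the remaining
$E'_i$. This proves the claim.

The case $s=7$ shows that $\|F_{z,d_1,d_2}\| = o(1)$ uniformly over regular
triples. By (\ref{eq:box}) we get $S^4 = o(X^8)$. \done

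\subsection{The General Case}

We now assume that $k \geq 2$. Write $a = a_1$ and $b = a_2$, and let
$$f_t(x) = (x-a)(x-b)H(x), \qquad H(x) = h(x)\prod_{i \geq 3}(x-a_i).$$

\begin{proposition}
\label{prop:two}
There is an $M$-local sign $L$, and for each $H$ there are functions
$\phi_1,\phi_2,\phi_3 : \Z \to [-1,1]$, such that for all $M$-good $t$,
$$W(f_t) = L(t)\,\phi_1(a)\phi_2(b)\phi_3(a-b)\,\psi_{a-b}(a).$$
\end{proposition}

\pf This time we use Hilbert symbols over $\Q_v$, and put
$$\beta_v(t) = (a-b,H(a))_v\,(b-a,H(b))_v.$$
Equation (\ref{eq:recip}) again holds, and its terms with $v = \infty$ or $v
\leq M$ form an $M$-local sign $L$. Let $t$ be $M$-good and let $p > M$. If $p
\nmid D(t)$ then $W_p\beta_p = 1$. Otherwise $p$ divides exactly one of $a-b$,
$H(a)$, $H(b)$ and $\disc H$, and in the first three cases it divides it once.
In the last case Lemma \ref{lemma:node} lets us write $H \equiv (x-r_p)^2H_p(x)
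\pmod p$. Theorem \ref{thm:local}b and the formula for the tame symbol give
$$\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c}
p \text{ divides} & W_p & \beta_p \\ \hline
a-b & -\leg{H(a)}{p} & \leg{H(a)H(b)}{p} = 1 \\
H(a) & -\leg{(a-b)H'(a)}{p} & \leg{a-b}{p} \\
H(b) & -\leg{(b-a)H'(b)}{p} & \leg{b-a}{p} \\
\disc H & -\leg{(r_p-a)(r_p-b)H_p(r_p)}{p} & 1
\end{array}$$
The first row contributes $\phi_3(a-b)\psi_{a-b}(a)$, where $\phi_3(d) =
\prod_{p \mid d}(-1)$. The other rows contribute $\phi_1(a)\phi_2(b)$, where
\begin{eqnarray*}
\phi_1(a) &=& \prod_{p \mid H(a)} \left[-\leg{H'(a)}{p}\right]
\prod_{p \mid \disc H} \left[-\leg{(r_p-a)H_p(r_p)}{p}\right],\\
\phi_2(b) &=& \prod_{p \mid H(b)} \left[-\leg{H'(b)}{p}\right]
\prod_{p \mid \disc H} \leg{r_p-b}{p}.
\end{eqnarray*}
All of these products are over primes $p > M$. We interpret a product over the
prime factors of $0$ as zero, and we put $\phi_1 = \phi_2 = 0$ if $H$ does not
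come from any $M$-good point. \done

To finish the proof of Theorem \ref{thm:precise}, let $G(t) =
\phi_1(a)\phi_2(b)\phi_3(a-b)\psi_{a-b}(a)$, and consider the sum in condition
(2) of Lemma \ref{lemma:reduce}. Fix all of the coordinates of $t$ except $a$
and $b$. This fixes $H$, and we may assume that $\disc H \neq 0$. The roots of
$H$ are $O(X)$, so $|\disc H| \leq X^C$ for a suitable $C$. The interval and
congruence conditions on $a$ and $b$ can be absorbed into $\phi_1$ and
$\phi_2$. Proposition \ref{prop:tri} then bounds the sum over $a$ and $b$ by
$o(X^2)$, uniformly in the $O(X^{\nu-2})$ choices of the other coordinates.
\done

\noindent{\bf Proof of Theorem \ref{thm:main}:}\enspace Let $n = 2g+1$. The
group $J_f(\Q)[2]$ consists of the Galois-stable sets of roots of $f$ of even
size. Since $n$ is odd, it has rank $k$ exactly when $f$ has $k+1$ irreducible
factors. Define
$$\tau(t) = \frac{c_1 - a_1 - \cdots - a_k}{n}, \qquad
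f^0_t(x) = f_t(x-\tau(t)),$$
so that $f^0_t$ has no $x^{n-1}$ term. Let $\Omega$ be given by $0 < \tau(t)
\leq 1$ and $\hgt(f^0_t) \leq 1$. This set is bounded and semialgebraic and has
positive volume. The set $X*\Omega$ is given by $0 < \tau(t) \leq X$ and
$\hgt(f^0_t) \leq X$.

Let $\Sigma_\infty$ be the set of $t \in \Z^n$ for which $\tau(t) \in \Z$ and
$f^0_t$ is minimal. Let $\Sigma_M$ be the finite union of residue classes
obtained by imposing minimality only at the primes $p \leq M$. If minimality
fails at $p$, then $f_t \equiv (x+\tau(t))^n \pmod p$. So by Lemma
\ref{lemma:node} no point of $\Sigma_M \setminus \Sigma_\infty$ is $M$-good.
Theorem \ref{thm:precise} and Lemma \ref{lemma:good} now give
\begin{equation}
\label{eq:final}
\sum_{t \in \Sigma_\infty \cap (X*\Omega)} W(f_t) = o(X^\nu).
\end{equation}

This sum has $\gg X^\nu$ terms. Indeed, at a prime $p \nmid n$ minimality
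excludes at most $p$ of the $p^n$ classes modulo $p$. At a prime $p \mid n$,
the local conditions hold near the point with $a_1 = c_1 = 1$ and all other
coordinates zero. Thus the density of $\Sigma_M$ is bounded below independently
of $M$, and we can apply Lemma \ref{lemma:good} once more.

Finally, the number of monic integer polynomials of height $O(X)$ which factor
with degrees $n_0,\ldots,n_s$ is $O(X^{\sum n_i(n_i+1)/2})$. Among partitions
of $n$ into at least $k+1$ parts, this exponent is $\nu$ for $(1,\ldots,1,m)$
with $k$ ones, and is smaller for every other partition. Consequently, apart
from $O(X^{\nu-1})$ exceptions on each side, the map $t \mapsto
(f^0_t,\tau(t))$ takes $\Sigma_\infty \cap (X*\Omega)$ onto
$$\{f \in \FF_{g,k} : \hgt(f) \leq X\} \times \{1,\ldots,\lfloor X \rfloor\}$$
with fibers of constant size. This size is $k!$ if $m \geq 2$ and $n!$ if $m =
1$. Since $W(f_t) = W(f^0_t)$, it follows from (\ref{eq:final}) that the
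average of $W$ on $\FF_{g,k}$ is zero. \done

\section{Examples}
\label{section:examples}

We first write out the two product formulas for elliptic curves. If $n=3$ and
$k=1$, then $h$ is quadratic and each $h_p$ equals $1$. Proposition
\ref{prop:one} says that at $M$-good points, up to an $M$-local sign, the root
number of $y^2 = (x-a)h(x)$ is $\lambda(h(a)\disc h)$. If $n=3$ and $k=2$, then
$H = x-c$. Proposition \ref{prop:two} says that in the same sense the root
number of $y^2 = (x-a)(x-b)(x-c)$ is
$$\lambda\big((a-b)(a-c)(b-c)\big) \prod_{p \mid a-b,\ p>M} \leg{a-c}{p}.$$
In this second family our proof discards the Liouville function, and all of the
cancellation comes from the Jacobi symbol.

Theorem \ref{thm:precise} also applies to some families without rational
$2$-torsion. Take $n = 2g+2$ and $k=1$. The curves $y^2 = (x-a)h(x)$ then have
a marked rational Weierstrass point and a marked rational non-Weierstrass
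point. For almost all of them $h$ is irreducible of degree $2g+1$, so that
$J_f(\Q)[2] = 0$. Their root numbers are equidistributed, and remain so under
any fixed congruence conditions.

Finally, the argument for $k \geq 2$ used the average over $H$ only in Lemma
\ref{lemma:good}. We can therefore keep $H$ fixed if its squarefree values are
understood. Say that $H$ satisfies the squarefree sieve if the upper density of
the integers $a$ with $p^2 \mid H(a)$ for some $p > M$ tends to zero as $M \to
\infty$. For squarefree $H$, this holds by work of Hooley \cite{Ho} when every
irreducible factor has degree at most three. By work of Granville \cite{G} it
follows in general from the $abc$ conjecture; see \cite[\S 3 and Lemma 6.1]{P}.

\begin{theorem}
\label{thm:fixed}
Let $H \in \Z[x]$ be monic, squarefree and nonconstant, and suppose that it
satisfies the squarefree sieve. Then
$$\sum_{|a|,|b| \leq X} W\big((x-a)(x-b)H(x)\big) = o(X^2).$$
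\end{theorem}

\pf Use the parameter $t = (a,b)$, with $D(t) = (a-b)H(a)H(b)$ and $\nu = 2$,
and take $M$ larger than $n$ and $|\disc H|$. Lemma \ref{lemma:good} holds for
this $D$ by Theorem \ref{thm:sieve}a and the hypothesis on $H$. The proofs of
Lemma \ref{lemma:reduce} and Proposition \ref{prop:two} are unchanged, except
that the last row of the table does not occur. Proposition \ref{prop:tri} then
gives the result. \done

For instance, for every $g \geq 1$ the root numbers of the Jacobians of the
genus $g$ curves
$$y^2 = (x-a)(x-b)(x-1)(x-2)\cdots(x-2g+1)$$
are unconditionally equidistributed as $a$ and $b$ range over $[-X,X]$ and $X
\to \infty$.

\begin{thebibliography}{MRT}

\bibitem[BG]{BG} M. Bhargava and B. Gross, The average size of the $2$-Selmer
group of Jacobians of hyperelliptic curves having a rational Weierstrass point,
in {\it Automorphic Representations and $L$-functions}, Tata Inst. Fund. Res.,
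2013, 23--91.

\bibitem[BS]{BS} M. Bhargava and A. Shankar, The average size of the $5$-Selmer
group of elliptic curves is $6$, and the average rank is less than $1$,
arXiv:1312.7859.

\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang, Squarefree values of
polynomial discriminants I, {\it Invent. Math.} 228 (2022); arXiv:1611.09806.

\bibitem[De]{De} J. Desjardins, On the variation of the root number in families
of elliptic curves, arXiv:1610.07440.

\bibitem[DD]{DD} T. Dokchitser and V. Dokchitser, Regulator constants and the
parity conjecture, {\it Invent. Math.} 178 (2009), 23--71.

\bibitem[GR]{GR} S. W. Graham and C. J. Ringrose, Lower bounds for least
quadratic non-residues, in {\it Analytic Number Theory}, Progr. Math. 85,
Birkh\"auser, 1990, 269--309.

\bibitem[G]{G} A. Granville, $ABC$ allows us to count squarefrees, {\it
Internat. Math. Res. Notices} (1998), 991--1009.

\bibitem[HB]{HB} D. R. Heath-Brown, Hybrid bounds for Dirichlet $L$-functions,
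{\it Invent. Math.} 47 (1978), 149--170.

\bibitem[H]{H} H. A. Helfgott, On the behaviour of root numbers in families of
elliptic curves, arXiv:math/0408141.

\bibitem[Ho]{Ho} C. Hooley, On the power free values of polynomials, {\it
Mathematika} 14 (1967), 21--26.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory},
Amer. Math. Soc., 2004.

\bibitem[K]{K} M. Kisin, Local constancy in $p$-adic families of Galois
representations, {\it Math. Z.} 230 (1999), 569--593.

\bibitem[MRT]{MRT} K. Matom\"aki, M. Radziwi{\l}{\l} and T. Tao, An averaged
form of Chowla's conjecture, {\it Algebra Number Theory} 9 (2015); corrected
version, arXiv:1503.05121.

\bibitem[P]{P} B. Poonen, Squarefree values of multivariable polynomials, {\it
Duke Math. J.} 118 (2003), 353--373.

\bibitem[PR]{PR} B. Poonen and E. Rains, Random maximal isotropic subspaces and
Selmer groups, {\it J. Amer. Math. Soc.} 25 (2012), 245--269.

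\bibitem[R]{R} D. Rohrlich, Variation of the root number in families of
elliptic curves, {\it Compositio Math.} 87 (1993), 119--151.

\bibitem[S]{S} J. Schrettner, Local constancy of reduction type and related
invariants for curves in $p$-adic families, arXiv:2508.12329.

\end{thebibliography}

\end{document}
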